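\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\oc}{{!}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\REL}{\mathsf{REL}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\dc}{\mathsf{d}^{\circ}}
\newcommand{\num}[1]{\underline{#1}}

\title{Codigging and Recursion in Differential Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
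\maketitle

\begin{abstract}
A codigging on a model of differential linear logic is an exponential map on the convolution monoids $\oc A$ which makes $\oc$ a monad. We show that codigging amounts to general recursion. First, it has no smooth model: if functions with equal derivatives differ by constants, then a codigging produces a scalar $\omega=1+\omega$, and no non-zero map has a negative. Second, for the closed types of an analytic model with antiderivatives, four properties are equivalent: there is a codigging, the category is compact closed, every function has a fixed point, and every differential equation has a global solution. In that case every closed type is a retract of $\oc K$, where $K$ is the monoidal unit. Third, the relations definable with codigging are exactly the recursively enumerable ones, and the equational theory of codigging is undecidable. In particular, this theory has no computable normal forms.
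\end{abstract}

\tableofcontents

\section{Introduction}

Differential categories \cite{BCS06} give the semantics of Ehrhard and Regnier's differential linear logic \cite{ER06,Ehr18}. One thinks of a map $\oc A\to B$ as a smooth function from $A$ to $B$, and of $\oc A$ as a space of distributions on $A$. Convolution makes $\oc A$ a commutative monoid, and the codereliction $A\xrightarrow{\eta}\oc A$ sends a vector to the derivative at zero in that direction.

In \cite{Lem21}, Lemay axiomatized the exponential function in this setting. He ended by asking when an exponential map $\oc\oc A\xrightarrow{\mu}\oc A$ for convolution makes $(\oc,\mu,\eta)$ a monad, and what such a map would mean for differential linear logic. Kerjean and Lemay \cite{KL23} developed this structure under the name \emph{codigging}. It is the mirror image of digging, the one structural rule that differential linear logic leaves without a dual. It sends the Dirac distribution at $\varphi$ to
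\[ \sum_{n=0}^{\infty}\frac{\varphi^{*n}}{n!}, \]
and one of its monad laws is Taylor's formula. Their examples, such as relations and weighted relations, have infinite sums. In models from analysis they observed that towers of exponentials grow too fast, and they obtained a graded model instead. They later constructed codiggings from invertible Laplace transforms \cite{KL24}. This leaves three questions. Can some better choice of function spaces give a smooth model with codigging? What characterizes the models that have one? Can proofs with codigging be normalized?

Our answers start from a classical calculation:
\[ \left.\exp\left(\frac{\partial^2}{\partial x\,\partial y}\right)e^{txy}\,\right|_{x=y=0}=\sum_{n=0}^\infty t^n . \]
A codigging defines the left-hand side as a function $Z(t)$ of \emph{all} scalars $t$. Without any notion of limit, the axioms show that $Z(t)$ and $tZ(t)$ have the same derivative. If this implies $Z(t)=1+tZ(t)$, as it does in any model based on ordinary calculus, then $t=1$ is incompatible with subtraction. So no choice of topology or growth condition gives a smooth model.

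The equation $Z=1+tZ$ is a recursive definition, and our main theorem says that codigging solves all recursive definitions at closed types. The proof has two steps. The distribution $\exp(\partial_x\partial_y)$ and the function $e^{xy}$ turn out to be the unit and counit of a duality, so one can take traces over $\oc A$. The trace of a non-linear function then gives its fixed point, multiplied by an unwanted scalar which is classically an inverse determinant. We cannot divide by this scalar. Instead we take the trace over a function space, where a rescaling symmetry forces the scalar to be $1$. Conversely, fixed points solve differential equations, and the equation $y'=\varphi*y$ gives back the codigging.

Several ingredients come from earlier work. The integration by parts formula of Lemma~\ref{parts} is the Schwinger--Dyson identity for Gaussian integrals, and Abdesselam \cite{Abd03} used such integrals to express fixed points of power series. Hasegawa \cite{Has09} obtained a linear fixed point operator from a trace in models of linear logic. The reading of $\oc A$ as a Fock space with creation and annihilation operators appears in \cite{Fio07,Vic08}, and the commutation relation was used in \cite{Lem19} to rule out finite-dimensional Hilbert spaces as a model. The pairing $e^{xy}$ is that of the Laplace transform in \cite{KL24}. There its invertibility is an assumption which yields a codigging, whereas here it is a consequence of having one.

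\textbf{Outline and Main Results:} Section~\ref{backsec} fixes notation. Section~\ref{codigsec} recalls codigging and shows that, under standard hypotheses, it is unique and all of its axioms follow from the exponential law (Proposition~\ref{automatic}). Section~\ref{negsec} proves that there is no smooth model (Theorem~\ref{nogo}, Corollary~\ref{nogocor} and Theorem~\ref{nogo2}). Section~\ref{fixsec} derives duals and fixed points from a codigging (Theorem~\ref{recursion}) and proves the characterization (Theorem~\ref{main}). Section~\ref{compsec} proves undecidability (Theorem~\ref{undecidable}), constructs a universal type (Theorem~\ref{universal}), and identifies the definable relations (Theorem~\ref{definability}). Section~\ref{consec} lists what remains open.

\textbf{Conventions:} Composition is diagrammatic, so $fg$ means $f$ followed by $g$. Applying a map $h$ to a term $a$ is written $h(a)$. Monoidal categories are taken to be strict, with unit $K$. A scalar is a map $K\to K$.

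\section{Background: Differential Storage Categories}\label{backsec}

In this section we set up the term notation used in all later proofs and state our hypotheses. Full definitions are in \cite{BCLS20} and \cite[Section 6]{Lem21}.

\begin{definition}
A \textbf{differential storage category} is a symmetric monoidal category $\X$, enriched in commutative monoids and with finite biproducts $(\times,\top)$, equipped with a comonad $(\oc,\delta,\varepsilon)$, natural cocommutative comonoids $(\oc A,\Delta,\iota)$ preserved by $\delta$, and a deriving transformation $\oc A\otimes A\xrightarrow{\dd}\oc A$, such that the canonical maps $\oc(A\times B)\xrightarrow{\chi}\oc A\otimes\oc B$ and $\oc\top\to K$ are invertible. It \textbf{has negatives} if its hom-monoids are groups, and it is \textbf{trivial} if all its maps are zero.
\end{definition}

Each $\oc A$ is then a commutative monoid $(\oc A,\nabla,\nu)$, the maps $\iota$ and $\oc(h)$ are monoid morphisms, and $\oc(0)=\iota\nu$. The codereliction $\eta$ is natural and satisfies $\dd=(1\otimes\eta)\nabla$, $\eta\varepsilon=1$ and $\eta\iota=0$.

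The coKleisli category $\X_\oc$ is a Cartesian differential category \cite[Proposition 3.2.1]{BCS09}, so we may use the term calculus of \cite[Section 4]{BCS09}. A \textbf{term} of type $B$ in variables $x_i:A_i$ is a coKleisli map from $A_1\times\dots\times A_n$ to $B$, and substitution is coKleisli composition. Unless we say otherwise, a term may contain undisplayed variables, called \textbf{parameters}. A \textbf{closed} term has no variables and is the same as a map $K\to B$.

The maps of $\X$ are called \textbf{linear}, and they act on terms by postcomposition. For terms $f$ and $g$ we write $f\otimes g$ for the term $\Delta(f\otimes g)$, omitting $\otimes$ when a factor has type $K$. We write $[f]$ for the term $\delta\oc(f)$, the Dirac distribution at $f$, and $\varphi*\psi$ for $\nabla(\varphi\otimes\psi)$. The partial derivative of $f$ in the variable $x$ and the direction $v$ is $\partial_xf\cdot v$. For $t:K$ we put $\partial_tf=\partial_tf\cdot1$, so that $\partial_tf\cdot v=v\,\partial_tf$. Partial derivatives commute with each other and with linear maps, and they satisfy the chain rule and the Leibniz rule for $\otimes$. We have
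\begin{equation}\label{dirac}
\begin{gathered}
{}[x+y]=[x]*[y]\qquad [0]=\nu\qquad \partial_x[x]\cdot v=[x]*\eta(v)\\
\iota([x])=1\qquad \varepsilon([x])=x\qquad \oc(h)([x])=[h(x)].
\end{gathered}
\end{equation}

Since $\chi$ is invertible, each term $f(x)$ of type $B$, with $x:A$ and parameters $z:C$, equals $\hat f([x]\otimes[z])$ for a unique linear map $\oc A\otimes\oc C\xrightarrow{\hat f}B$. For a closed term $\varphi$ of type $\oc A$ we define
\[ \int f(x)\,d\varphi:=\hat f(\varphi\otimes[z]). \]
This operation is additive in $f$. It commutes with linear maps, with tensoring by terms not containing $x$, and with substitution and differentiation in the parameters. Integrals over different variables commute with each other. These facts hold because the operations concerned act on different inputs or outputs of $\hat f$.

The coderiving transformation $\oc A\xrightarrow{\dc}\oc A\otimes A$ is defined by $\dc([x])=[x]\otimes x$. Letting $*$ act on the first factor of $\oc A\otimes A$, the identities (\ref{dirac}) give
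\begin{equation}\label{coderiving}
\dc(\varphi*\psi)=\varphi*\dc(\psi)+\psi*\dc(\varphi)\qquad \dc(\nu)=0\qquad \dc(\eta(v))=\nu\otimes v.
\end{equation}

\begin{definition}\label{hypotheses}
A differential storage category
\begin{enumerate}[(i)]
\item is \textbf{Taylor} \cite[Section 3.1]{Ehr18} if any two coKleisli maps $f$ and $g$ with the same derivative satisfy $f(x)+g(0)=g(x)+f(0)$;
\item is \textbf{analytic} if any two coKleisli maps with the same derivatives of all orders $n\geq0$ at $0$ are equal, that is, if the maps $A^{\otimes n}\to\oc A$ given by $\eta(v_1)*\dots*\eta(v_n)$ are jointly epic;
\item \textbf{has antiderivatives} if for each term $f(t)$ with $t:K$ there is a term $H(t)$ with $\partial_tH=f$ and $H(0)=0$.
\end{enumerate}
\end{definition}

Condition (ii), with rational scalars, is the setting in which Kerjean and Lemay interpret the series for codigging. It is also called ``Taylor'' in \cite{KL23,Lem24}, so we have renamed it. Condition (iii) is the one-variable part of the notion of antiderivatives in \cite{Ehr18}.

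\begin{example}\label{models}
Convenient vector spaces \cite{BET12} are Taylor and have negatives. K\"othe spaces \cite{Ehr02} and finiteness spaces over a field of characteristic $0$ \cite{Ehr18} are analytic and have negatives. The category $\REL$ of sets and relations, where $\oc A$ is the set of finite multisets on $A$, is analytic. Since $1+1=1$ in $\REL$, the term $tf(t)$ is an antiderivative of $f(t)$ there.
\end{example}

For a variable $t:K$, write $a\equiv b\pmod{t^n}$ if $\partial_t^ka$ and $\partial_t^kb$ agree at $t=0$ for all $k<n$.

\begin{lemma}\label{jets}
In an analytic differential storage category:
\begin{enumerate}[(i)]
\item Two terms with parameters are equal if their derivatives in $x$ of all orders agree at $x=0$. In particular, the category is Taylor.
\item If $a\equiv b\pmod{t^n}$, then $h(a,t)\equiv h(b,t)\pmod{t^n}$ for every term $h$, and $ta\equiv tb\pmod{t^{n+1}}$.
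\item Let $f(a)$ be a term of type $A$, with $a:A$, and put $F(a)=tf(a)$. Then $F^n(a)\equiv F^n(b)\pmod{t^n}$ for all terms $a,b$. Hence $y=tf(y)$ has at most one solution $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), the total derivatives at $0$ are sums of mixed partial derivatives, and these are obtained from the derivatives in $x$ by differentiating in the parameters. For the Taylor property, compare $f(x)+g(0)$ with $g(x)+f(0)$. For (ii), the chain rule expresses $\partial_t^k(h(a,t))$ as a term in $t,a,\partial_ta,\dots,\partial_t^ka$, and the value of $\partial_t^k(ta)$ at $0$ is that of $k\,\partial_t^{k-1}a$. Part (iii) follows from (ii) by induction, and then from (i).
\end{proof}

\section{Codigging}\label{codigsec}

In this section we recall codigging and show that, in the cases of most interest, it is a property of the convolution monoids.

\begin{definition}
Let $R$ be a commutative monoid in $\X$. A \textbf{character} of $A$ with values in $R$ is a term $F(x)$ of type $R$, with $x:A$ and no parameters, such that $F(0)=1$ and $F(x+y)=F(x)F(y)$. Its \textbf{slope} is its derivative at $0$, which is a linear map $A\to R$. An \textbf{exponential} on $R$ is a character of $R$ with values in $R$ whose slope is the identity.
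\end{definition}

A character is the same as a monoid morphism $\oc A\to R$. So a monoid with an exponential is exactly a $\oc$-differential exponential algebra in the sense of \cite[Section 6]{Lem21}. If $F$ has slope $\ell$, then differentiating $F(x+y)$ in $y$ at $0$ gives
\begin{equation}\label{charder}
\partial_xF(x)\cdot v=F(x)\,\ell(v).
\end{equation}

\begin{definition}\label{codigdef}
A \textbf{codigging} \cite{KL23} is a family of maps $\oc\oc A\xrightarrow{\mu}\oc A$ such that the terms $\E(\varphi):=\mu([\varphi])$ satisfy:
\begin{enumerate}[{\bf [M.1]}]
\item $\E$ is an exponential on $(\oc A,\nabla,\nu)$;
\item $\oc(h)(\E(\varphi))=\E(\oc(h)(\varphi))$ for every linear map $h$;
\item $\E(\eta(x))=[x]$;
\item $\mu(\E(\Phi))=\E(\mu(\Phi))$ for $\Phi:\oc\oc A$;
\item $\dc(\E(\varphi))=\E(\varphi)*\dc(\varphi)$.
\end{enumerate}
A \textbf{monadic differential category} is a differential storage category with a codigging.
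\end{definition}

The first four axioms say that $(\oc,\mu,\eta)$ is a monad and that $\mu$ is a monoid morphism. The fifth is the mirror image of the chain rule for $\dd$. Applying $\iota\otimes1$ to it gives the shorter identity $\varepsilon(\E(\varphi))=\iota(\E(\varphi))\,\varepsilon(\varphi)$, which mirrors Fiore's form of the chain rule \cite{Fio07}. We always mean the full form. Under the hypotheses of Proposition~\ref{automatic} the choice makes no difference.

A codigging gives an exponential $e(s):=\iota(\E(s\nu))$ on $K$. By \textbf{[M.2]} with $h=0$, it does not depend on the object $A$ used to define it, and $\E(s\nu)=e(s)\nu$.

\begin{example}\label{relex}
In $\REL$, the map $\mu$ which sends a multiset of multisets to its sum is a codigging \cite{Lem21,KL23}. For a subset $\varphi\subseteq\oc A$, the set $\E(\varphi)$ is the submonoid generated by $\varphi$.
\end{example}

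\begin{proposition}\label{automatic}
Suppose that $\X$ is analytic, or that $\X$ is Taylor and has negatives.
\begin{enumerate}[(i)]
\item A commutative monoid has at most one exponential, and monoid morphisms preserve exponentials.
\item An exponential on $\oc A$ satisfies \textup{\textbf{[M.3]}} and \textup{\textbf{[M.5]}}.
\item If every $\oc A$ has an exponential, then $\X$ has exactly one codigging.
\end{enumerate}
\end{proposition}
\begin{proof}
We first show that characters $F_1$ and $F_2$ with the same slope are equal. By (\ref{charder}) they have the same derivatives of all orders at $0$, which settles the analytic case. In the other case, $F_1(x)F_2(-x)$ has derivative zero and therefore equals $1$. Multiplying by $F_2(x)$ gives $F_1=F_2$.

For (i), let $h$ be a monoid morphism between monoids with exponentials $\E$ and $\E'$. Then $h(\E(x))$ and $\E'(h(x))$ are characters with slope $h$. Taking $h=1$ gives uniqueness.

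For (ii), both sides of \textbf{[M.3]} are characters with slope $\eta$. For \textbf{[M.5]}, make $\oc A\times(\oc A\otimes A)$ a commutative monoid with unit $(\nu,0)$ and product
\[ (\varphi,m)(\psi,n)=(\varphi*\psi,\ \varphi*n+\psi*m). \]
By (\ref{coderiving}), both $(\E(\varphi),\dc(\E(\varphi)))$ and $(\E(\varphi),\E(\varphi)*\dc(\varphi))$ are characters, and both have slope $\psi\mapsto(\psi,\dc(\psi))$.

For (iii), the maps $\oc(h)$ and $\mu$ are monoid morphisms, so (i) gives \textbf{[M.2]} and \textbf{[M.4]}.
\end{proof}

\section{Gaussians and the Absence of Negatives}\label{negsec}

In this section we show that codigging has no smooth model. Let $c$ be a closed term of type $A\otimes B$. We write $c=c_1\otimes c_2$ only as a way of indicating which linear map is applied to which factor.

\begin{definition}
In a monadic differential category, the \textbf{Gaussian} of $c$ is the closed term of type $\oc(A\times B)$ defined by
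\[ G_c:=\E(\gamma)\qquad\text{where}\qquad \gamma:=\eta(c_1,0)*\eta(0,c_2). \]
\end{definition}

For $A=B=K$ and $c=1$, this is the distribution $\exp(\partial_x\partial_y)$ of the introduction. We call the variables of integration $x:A$ and $y:B$.

\begin{lemma}\label{parts}
In a monadic differential category:
\begin{enumerate}[(i)]
\item $\int f(x)\,dG_c=f(0)$ and $\int g(y)\,dG_c=g(0)$.
\item For every term $f(x,y)$,
\[ \int f\otimes y\,dG_c=\int(\partial_xf\cdot c_1)\otimes c_2\,dG_c,\qquad \int f\otimes x\,dG_c=\int(\partial_yf\cdot c_2)\otimes c_1\,dG_c. \]
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), the monoid morphism $\oc(\pi_0)$ sends $\eta(0,b)$ to $0$, so it sends $\gamma$ to $0$. By \textbf{[M.2]} it sends $G_c$ to $\E(0)=[0]$. The same holds for $\pi_1$. For (ii), we compute:
\begin{align*}
\dc(G_c)&=G_c*\dc(\gamma) \tag*{\textbf{[M.5]}}\\
&=\big(G_c*\eta(c_1,0)\big)\otimes(0,c_2)+\big(G_c*\eta(0,c_2)\big)\otimes(c_1,0). \tag{\ref{coderiving}}
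\end{align*}
Apply $\hat f$ to the first factor and $\pi_1$ to the second. The left side becomes $\int f\otimes y\,dG_c$ by the definition of $\dc$. On the right, the second summand vanishes. The first becomes $\int(\partial_xf\cdot c_1)\otimes c_2\,dG_c$, because by (\ref{dirac}) convolution with $\eta(v,0)$ followed by $\hat f$ is the linear map associated with $\partial_xf\cdot v$. Using $\pi_0$ gives the other identity.
\end{proof}

Given also a linear map $B\otimes A\to K$, written $\langle y,a\rangle$, put $s(a)=c_1\langle c_2,a\rangle$. For any term $a$ not containing $x$ or $y$, pairing the first identity of (ii) with $a$ gives
\begin{equation}\label{SD}
\int f(x,y)\,\langle y,a\rangle\,dG_c=\int\partial_xf\cdot s(a)\,dG_c .
\end{equation}

\begin{theorem}\label{nogo}
A monadic differential category which is Taylor has a scalar $\omega$ such that $\omega=1+\omega$. Consequently, $f+g=0$ implies $f=g=0$ for all parallel maps $f$ and $g$.
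\end{theorem}
\begin{proof}
Take $A=B=K$ and $c=1$, and define $Z(t):=\int e(txy)\,dG_1$. Then $Z(0)=1$ by Lemma~\ref{parts}(i), and:
\begin{align*}
\partial_tZ&=\int x\,e(txy)\,y\,dG_1 \tag{\ref{charder}}\\
&=\int\partial_x\big(x\,e(txy)\big)\,dG_1 \tag{Lemma \ref{parts}(ii)}\\
&=\int\big(e(txy)+txy\,e(txy)\big)\,dG_1\\
&=Z+t\,\partial_tZ\\
&=\partial_t(tZ).
\end{align*}
The Taylor property gives $Z(t)=tZ(t)+1$, so we can take $\omega=Z(1)$. If $f+g=0$, then
\[ f=f+\omega(f+g)=(1+\omega)f+\omega g=\omega(f+g)=0. \qedhere \]
\end{proof}

Note that the Taylor property was used only for functions from $K$ to $K$. In the presence of negatives, we can drop the monad structure altogether.

\begin{corollary}\label{nogocor}
In a non-trivial Taylor differential storage category with negatives, the monoid $\oc(K\times K)$ has no exponential. In particular, there is no codigging.
\end{corollary}
\begin{proof}
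Suppose that $\E$ is an exponential on $\oc(K\times K)$. Define $e$ and $G_1$ from it as before. The proof of Theorem~\ref{nogo} used only that $e$ is an exponential, that this one $\E$ satisfies \textbf{[M.5]}, and that $\iota(G_1)=1$. Proposition~\ref{automatic} gives \textbf{[M.5]}, and also $\iota(\E(\gamma))=e(\iota(\gamma))=e(0)=1$. Hence $\omega=1+\omega$, and so $1=0$.
\end{proof}

This covers the vector space models of Example~\ref{models}. It also covers every other model whose coKleisli maps are smooth or holomorphic functions with their usual derivatives, whatever topologies and growth conditions are imposed.

Some algebraic models are not Taylor. An example is the modality $\oc V=\bigoplus_{v\in V}\mathsf{Sym}(V)$ on vector spaces considered in \cite{Lem21}, where a coKleisli map is an arbitrary family of formal power series, one at each point. A second argument excludes these.

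\begin{theorem}\label{nogo2}
Let $\X$ be a differential storage category whose scalars form a field of characteristic $0$. Suppose that a coKleisli map from $K\times K$ to $K$ is zero whenever its partial derivatives of all orders vanish at all closed terms of type $K\times K$. Then $\X$ has no codigging.
\end{theorem}
\begin{proof}
Suppose that $\X$ has one. Let $A=B=K\times K$, let $\langle y,z\rangle=y_1z_1+y_2z_2$, and let $c=(1,0)\otimes(1,0)+(0,1)\otimes(0,1)$, so that $s$ is the identity. We first show that every coKleisli map $f$ from $A$ to $K$ satisfies
\begin{equation}\label{inversion}
\int f(x)\,e(\langle y,z\rangle)\,dG_c=f(z).
\end{equation}
Assume to begin with that $z$ is closed. Then $g(x,y)=\eta(x)+\langle y,z\rangle\nu$ is a linear map $A\times B\to\oc A$. Put $L=\oc(g)\mu$. By \textbf{[M.1]} and \textbf{[M.3]},
\[ L([(x,y)])=\E(g(x,y))=e(\langle y,z\rangle)\,[x]. \]
The map $L$ is a monoid morphism with $\eta L=g$, so $L(\gamma)=\eta(c_1)\langle c_2,z\rangle=\eta(z)$. It commutes with $\E$ by \textbf{[M.2]} and \textbf{[M.4]}. Therefore $L(G_c)=\E(\eta(z))=[z]$, and applying $\hat f$ gives (\ref{inversion}) for closed $z$. Now let $z$ be a variable. By (\ref{SD}), differentiating the left side of (\ref{inversion}) in $z_i$ replaces $f$ by its $i$-th partial derivative. So the two sides have the same derivatives at every closed term, and they are equal by hypothesis.

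Next let $G_1$ be the Gaussian from Theorem~\ref{nogo}, with variables of integration $z_1,z_2$, and define
\[ w:=e(z_1z_2+\langle y,z\rangle),\qquad D(y):=\int w\,dG_1. \]
Lemma~\ref{parts}(ii) gives $\int z_2w\,dG_1=\int(z_2+y_1)w\,dG_1$, so $y_1D=0$. Write $D_{m,n}=\partial_{y_1}^m\partial_{y_2}^nD$. Differentiating gives $y_1D_{m,n}+mD_{m-1,n}=0$. At a closed term with $y_1\neq0$, all $D_{m,n}$ vanish by induction on $m$. At one with $y_1=0$, they vanish because the characteristic is $0$. Hence $D=0$. Finally, take $f(z)=e(-z_1z_2)$ in (\ref{inversion}) and exchange the two integrals:
\[ 1=\int f(z)\,e(z_1z_2)\,dG_1=\int f(x)\,D(y)\,dG_c=0. \]
This is a contradiction.
\end{proof}

\begin{example}
Lemay also asked when a monad structure on $\oc$ induces exponentials. With negatives, a monad with unit $\eta$ always exists. Put
\[ m=\varepsilon+\oc(\varepsilon)-\varepsilon\varepsilon\eta:\oc\oc A\to\oc A. \]
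Naturality and $\eta\varepsilon=1$ give $\eta m=1=\oc(\eta)m$ and $m\varepsilon=\varepsilon\varepsilon$. Both $mm$ and $\oc(m)m$ then expand to $\varepsilon m+\oc(\varepsilon\varepsilon)-\varepsilon\varepsilon\varepsilon\eta$. So each category in Corollary~\ref{nogocor} has such a monad, although it has no exponential on $\oc(K\times K)$.
\end{example}

\section{Duals, Fixed Points, and Dynamical Systems}\label{fixsec}

In this section we characterize codigging in analytic categories. Recall that a closed term $c$ of type $A\otimes B$ and a pairing $B\otimes A\to K$ make $B$ a \textbf{dual} of $A$ if $c_1\langle c_2,a\rangle=a$ and $\langle b,c_1\rangle c_2=b$. A symmetric monoidal category is \textbf{compact closed} if every object has a dual.

\begin{proposition}\label{duals}
In a monadic differential category, let $B$ be a dual of $A$. Regard $G_c$ as a closed term of type $\oc A\otimes\oc B$. Define $\oc B\otimes\oc A\xrightarrow{P}K$ by $P([y]\otimes[a])=e(\langle y,a\rangle)$, and put $S=(G_c\otimes1)(1\otimes P):\oc A\to\oc A$.
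\begin{enumerate}[(i)]
\item $S$ fixes every term $\eta(v_1)*\dots*\eta(v_n)$.
\item If the category is analytic, then $G_c$ and $P$ make $\oc B$ a dual of $\oc A$.
\end{enumerate}
\end{proposition}
\begin{proof}
By definition, $S([a])=\int[x]\,e(\langle y,a\rangle)\,dG_c$. Differentiating $n$ times at $a=0$ gives:
\begin{align*}
S(\eta(v_1)*\dots*\eta(v_n))&=\int[x]\,\langle y,v_1\rangle\cdots\langle y,v_n\rangle\,dG_c\\
&=\int[x]*\eta(v_1)*\dots*\eta(v_n)\,dG_c \tag*{(\ref{SD}), $n$ times}\\
&=\eta(v_1)*\dots*\eta(v_n). \tag{Lemma \ref{parts}(i)}
\end{align*}
In the analytic case it follows that $S=1$. Exchanging the roles of $A$ and $B$ gives the other identity required of a dual.
\end{proof}

We now turn traces into fixed points. Suppose that $\oc V$ has a dual. Let $g(u)$ and $\Psi(u)$ be terms of types $B$ and $V$, with $u:V$ and parameters $z:C$. They determine a linear map
\[ \oc C\otimes\oc V\to B\otimes\oc V,\qquad [z]\otimes[u]\mapsto g(u)\otimes[\Psi(u)]. \]
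Its trace over $\oc V$ is a map $\oc C\to B$, that is, a term in $z$. We denote it by $\Tr_u(g(u)\mid\Psi(u))$. By naturality of the trace, this operation commutes with substitution in the parameters and with differentiation in any parameter not occurring in $\Psi$. Also, a factor of $g$ not containing $u$ may be taken outside.

\begin{lemma}\label{sliding}
We have $\Tr_u(1\mid0)=1$. For terms $\alpha(u)$ and $\beta(u)$ of type $V$,
\[ \Tr_u\big(g(\alpha(u))\mid\beta(\alpha(u))\big)=\Tr_u\big(g(u)\mid\alpha(\beta(u))\big). \]
\end{lemma}
\begin{proof}
The first term is the trace of $\oc V\xrightarrow{\iota}K\xrightarrow{\nu}\oc V$, which is $\nu\iota=1$. For the second identity, copy $[z]$ once. The left side is then the trace of the linear map $[u]\mapsto[\alpha(u)]$ followed by the linear map $[u]\mapsto g(u)\otimes[\beta(u)]$, where each uses one copy of $[z]$. Sliding the first map around the trace gives the right side.
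\end{proof}

\begin{proposition}\label{guarded}
Let $\X$ be analytic, and suppose that $\oc V$ has a dual whenever $V$ does. Let $A$ have a dual, let $f(a)$ be a term of type $A$ with $a:A$, and let $t:K$ be a new variable. Then $y=tf(y)$ has a unique solution $y(t)$. In particular, $y(1)$ is a fixed point of $f$.
\end{proposition}
\begin{proof}
Uniqueness is Lemma~\ref{jets}(iii). Let $V=(\oc K)^*\otimes A$, which is the internal hom from $\oc K$ to $A$. Thus a term $u$ of type $V$ can be evaluated at $t:K$, and each term $a(t)$ of type $A$ is the evaluation of a unique term $\lambda t.\,a(t)$ of type $V$. Since $V$ has a dual, so does $\oc V$. For $u:V$ and $r:K$, define
\[ \Psi(u):=\lambda t.\,tf(u(t)),\qquad \sigma_r(u):=\lambda t.\,u(rt). \]
Evaluating both sides at $t$ shows that, for $s:K$,
\begin{equation}\label{scaling}
\sigma_r(s\Psi(u))=rs\,\Psi(\sigma_r(u)).
\end{equation}

We first prove that $\Tr_u(1\mid\Psi(u))=1$. Put $W(r,s):=\Tr_u(1\mid s\Psi(\sigma_r(u)))$. Then:
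\begin{align*}
W(r,s)&=\Tr_u\big(1\mid\sigma_r(s\Psi(u))\big) \tag{Lemma \ref{sliding}}\\
&=W(r,rs). \tag{\ref{scaling}}
\end{align*}
Iterating, and using Lemmas~\ref{jets}(ii) and~\ref{sliding}, we obtain for every $n$
\[ W(r,s)=W(r,r^ns)\equiv W(r,0)=1\pmod{r^n}. \]
So $W=1$ by Lemma~\ref{jets}(i), and setting $r=s=1$ proves the claim.

Now define $y(t):=\Tr_u(u(t)\mid\Psi(u))$, and write $F(a)=tf(a)$. Lemma~\ref{sliding}, with $\alpha=\Psi$ and $\beta$ the identity, lets us replace $u$ by $\Psi(u)$ to the left of the bar. We do this $n$ times and note that $\Psi^n(u)(t)=F^n(u(t))$. Since $t$ is not a parameter of $\Psi$, Lemma~\ref{jets}(iii) and the claim give
\[ y=\Tr_u\big(F^n(u(t))\mid\Psi(u)\big)\equiv\Tr_u\big(F^n(0)\mid\Psi(u)\big)=F^n(0)\pmod{t^n}. \]
Therefore $F(y)\equiv F^{n}(F(0))\equiv F^n(0)\equiv y\pmod{t^n}$ for all $n$, and so $F(y)=y$.
\end{proof}

These fixed points obey the usual laws of recursion. A \textbf{parametrized fixpoint operator} assigns to each term $f(a)$ of type $A$, with $a:A$, a fixed point $\Y_af(a)$, compatibly with substitution in the parameters. It is a \textbf{Conway operator} \cite{SP00} if
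\[ \Y_af(g(a))=f\big(\Y_b\,g(f(b))\big)\qquad\text{and}\qquad \Y_af(a,a)=\Y_a\Y_bf(a,b). \]

\begin{lemma}\label{conway}
Let $\X$ be analytic, and suppose that every term $f(a)$ of type $A$, with $a:A$, has a fixed point. Then $\X_\oc$ has exactly one parametrized fixpoint operator, and it is a Conway operator.
\end{lemma}
\begin{proof}
Let $y(t)$ be the unique solution of $y=tf(y)$ and put $\Y_af(a)=y(1)$. By uniqueness, this is compatible with substitution. Any other operator $\Y'$ satisfies $\Y'_a(tf(a))=y(t)$, and substituting $t=1$ shows that $\Y'=\Y$.

For the first Conway identity, let $(a(s,t),b(s,t))$ be a fixed point of $(a,b)\mapsto(sf(b),tg(a))$. Then $a(s,1)$ solves $a=sf(g(a))$, and $b(1,t)$ solves $b=tg(f(b))$. So the identity is the equation $a(1,1)=f(b(1,1))$. For the second, the term $y(t)=\Y_a\Y_b(tf(a,b))$ satisfies $y=\Y_b(tf(y,b))$ and hence $y=tf(y,y)$. Now set $t=1$.
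\end{proof}

\begin{theorem}\label{recursion}
In an analytic monadic differential category, the objects that have duals form a compact closed monadic differential category. Its coKleisli category has a unique parametrized fixpoint operator, which is a Conway operator.
\end{theorem}
\begin{proof}
These objects include $K$ and $\top$ and are closed under $\otimes$, $\times$ and duals. They are closed under $\oc$ by Proposition~\ref{duals}. Now apply Proposition~\ref{guarded} and Lemma~\ref{conway}.
\end{proof}

We can now prove the characterization. Say that a monoidal closed differential storage category is \textbf{dually generated} if every object is built from objects with duals using $\otimes$, $\times$, $\multimap$ and $\oc$. In any model of differential linear logic, the formulas without propositional variables give a dually generated full subcategory.

\begin{theorem}\label{main}
Let $\X$ be an analytic, monoidal closed, dually generated differential storage category with antiderivatives. The following are equivalent:
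\begin{enumerate}[(i)]
\item $\X$ has a codigging, which is then unique;
\item $\X$ is compact closed;
\item $\X_\oc$ has a parametrized fixpoint operator;
\item every parametrized dynamical system has a global solution: for all terms $b$ and $f(a)$ of type $A$, with $a:A$, there is a term $y(t)$ with $y(0)=b$ and $\partial_ty=f(y)$;
\item every convolution monoid $\oc A$ has an exponential.
\end{enumerate}
\end{theorem}
\begin{proof}
$(i)\Rightarrow(ii)$: By Theorem~\ref{recursion}, the objects with duals are closed under $\otimes$, $\times$ and $\oc$. They are closed under $\multimap$ because $A\multimap B\cong A^*\otimes B$.

$(ii)\Rightarrow(iii)$: This is Proposition~\ref{guarded} and Lemma~\ref{conway}.

$(iii)\Rightarrow(iv)$: Let $u$ be a variable of type $\oc K\multimap A$. Choose $H(u,t)$ with $\partial_tH=f(u(t))$ and $H(u,0)=0$. If $u_0$ is a fixed point of $u\mapsto\lambda t.\,(b+H(u,t))$, then $y(t)=u_0(t)$ is a solution.

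$(iv)\Rightarrow(v)$: For $\varphi:\oc A$, let $y(\varphi,t)$ satisfy $y(\varphi,0)=\nu$ and $\partial_ty=\varphi*y$. Its $n$-th derivative in $t$ at $0$ is $\varphi^{*n}$. Comparing derivatives in $t$ at $0$, with the binomial theorem for the first identity, Lemma~\ref{jets}(i) gives
\[ y(\varphi+\psi,t)=y(\varphi,t)*y(\psi,t),\qquad y(0,t)=\nu,\qquad (\partial_\varphi y)(0,t)\cdot\psi=t\psi. \]
Hence $y(\varphi,1)$ is an exponential.

$(v)\Rightarrow(i)$: This is Proposition~\ref{automatic}.
\end{proof}

Dual generation was used only for $(i)\Rightarrow(ii)$, and antiderivatives only for $(iii)\Rightarrow(iv)$.

\begin{example}
In \cite[Section 5]{Lem21}, an exponential map is shown to solve the linear equations $y'=ay$. By Theorem~\ref{main}, exponentials on the convolution monoids solve all differential equations, including $y'=y^2$ with $y(0)=1$. Its solution is the function $Z(t)=\sum_nt^n$ of Theorem~\ref{nogo}. So the lack of smooth models reflects the fact that non-linear equations over $\mathbb{R}$ can blow up in finite time.
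\end{example}

\section{Computing with Codigging}\label{compsec}

In this section we determine the consequences for the logic. A \textbf{closed type} is built from $K$ and $\top$ using $\otimes$, $\times$ and $\oc$. An \textbf{expression} is a formal map between closed types, built from the structural maps of a monadic differential category using composition, $\otimes$, $\oc$, pairing and finite sums. Expressions are the categorical form of proofs with codigging, and our term notation translates effectively into them.

Put $N=\oc K$, and define the \textbf{numerals} $\num{n}=\eta(1)^{*n}$. For $\alpha\in\NN^m$, let $\num{\alpha}=\num{\alpha_1}\otimes\dots\otimes\num{\alpha_m}$, a closed term of type $N^{\otimes m}\cong\oc(K^m)$. Note that $\iota(\num{n})$ is $1$ for $n=0$ and $0$ otherwise, while $\varepsilon(\num{n})$ is $1$ for $n=1$ and $0$ otherwise. The linear endomorphisms $\mathsf{inc}=\dd$, $\mathsf{dec}=\dc$ and $\mathsf{zero}=\iota\nu$ of $N$ satisfy
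\begin{gather*}
\mathsf{inc}(\num{n})=\num{n+1},\qquad \mathsf{dec}(\num{n+1})=(n+1)\,\num{n},\qquad \mathsf{dec}(\num{0})=0,\\
\mathsf{zero}(\num{0})=\num{0},\qquad \mathsf{zero}(\num{n+1})=0.
\end{gather*}

We use these to simulate deterministic counter machines, which compute all partial recursive functions \cite{Min67}. A configuration is a vector $\alpha\in\NN^m$ with one coordinate for each counter and one for each state. The current state has coordinate $1$ and the other states have coordinate $0$. A subscript indicates the factor of $N^{\otimes m}$ on which a map acts. Each non-halting state $q$ carries one instruction, to which we assign a linear map:
\begin{itemize}
\item to ``increment $i$ and go to $q'$'' we assign $\mathsf{dec}_q\,\mathsf{inc}_i\,\mathsf{inc}_{q'}$;
\item to ``if $i$ is positive, decrement it and go to $q'$, and otherwise go to $q''$'' we assign $\mathsf{dec}_q\,\mathsf{dec}_i\,\mathsf{inc}_{q'}+\mathsf{dec}_q\,\mathsf{zero}_i\,\mathsf{inc}_{q''}$.
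\end{itemize}
Let $M$ be the sum of these maps. If $\alpha$ is halting then $M(\num{\alpha})=0$. Otherwise $M(\num{\alpha})$ is a positive integer multiple of $\num{\alpha'}$, where $\alpha'$ is the next configuration.

Our first result uses none of the hypotheses of Definition~\ref{hypotheses}.

\begin{theorem}\label{undecidable}
Let $\sim$ be a relation on expressions which contains every equation valid in all monadic differential categories, and contains only equations valid in $\REL$. Then it is undecidable whether an expression $K\xrightarrow{\pi}K$ satisfies $\pi\sim0$.
\end{theorem}
\begin{proof}
Consider machines with an accepting and a rejecting halting state, which start with empty counters and empty them before halting. The accepting machines and the rejecting machines form recursively inseparable sets. So it suffices to compute from each machine an expression $\pi$ which is zero in every model if the machine rejects, and non-zero in $\REL$ if it accepts.

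Let $A=N^{\otimes m}$. Proposition~\ref{duals}, for the standard self-duality of $K^m$, gives a closed term $c'$ of type $A\otimes A$, a pairing $P$, and a map $S$ which fixes every $\num{\alpha}$. We now form the Gaussian $G_{c'}$ of $c'$, with variables of integration $\varphi,\psi:A$. Let $A\xrightarrow{o}K$ be $\varepsilon$ on the coordinate of the accepting state and $\iota$ on the others. Thus $o(\num{\alpha})$ is $1$ for the accepting configuration with empty counters and $0$ for every other configuration. Define
\[ w:=e\big(P(\psi\otimes M(\varphi))\big),\qquad \zeta:=\int w\,dG_{c'},\qquad Q(b):=\int o(\varphi)\,w\,P(\psi\otimes b)\,dG_{c'}. \]
Then $Q$ is linear in $b:A$, and:
\begin{align*}
Q(b)&=\int\partial_\varphi\big(o(\varphi)\,w\big)\cdot S(b)\,dG_{c'} \tag{\ref{SD}}\\
&=\int\Big(o(S(b))\,w+o(\varphi)\,w\,P\big(\psi\otimes M(S(b))\big)\Big)\,dG_{c'} \tag{\ref{charder}}\\
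&=o(S(b))\,\zeta+Q(M(S(b))).
\end{align*}
In particular, $Q(\num{\alpha})=o(\num{\alpha})\,\zeta+Q(M(\num{\alpha}))$. Let $\pi=Q(\num{\alpha_0})$, where $\alpha_0$ is the initial configuration, and apply this identity along a halting run. In every model we get $\pi=0$ if the machine rejects, and $\pi=k\zeta$ for an integer $k\geq1$ if it accepts. In $\REL$, the set $G_{c'}$ contains the empty multiset by Example~\ref{relex}. So $\zeta$ contains the value of $w$ at $(0,0)$, which is $1$. Hence $k\zeta\neq0$ in $\REL$.
\end{proof}

Differential linear logic itself has a cut-elimination theorem \cite{Pag09}. By Theorem~\ref{undecidable}, no extension of it to codigging can be effective, confluent and normalizing while identifying the proofs that the axioms identify and preserving the relational semantics. Comparing normal forms would decide such a relation $\sim$.

In an analytic monadic differential category, each closed type is its own dual by Proposition~\ref{duals}. So the closed types are also closed under $\multimap$. The next result is an analogue of Scott's universal domain \cite{Sco76}.

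\begin{theorem}\label{universal}
Let $\X$ be an analytic monadic differential category with antiderivatives.
\begin{enumerate}[(i)]
\item For each total recursive function $h:\NN^k\to\NN^l$ there is a unique linear map $N^{\otimes k}\to N^{\otimes l}$ sending $\num{\alpha}$ to $\num{h(\alpha)}$.
\item Every closed type is a retract of $N$.
\end{enumerate}
In particular, $\oc N\multimap N$ is a retract of $N$, so $N$ is a model of the untyped $\lambda$-calculus in $\X_\oc$.
\end{theorem}
\begin{proof}
We first construct iteration. Let $T$ be a linear endomorphism of a closed type. By Proposition~\ref{guarded}, there is a unique $y(b,t)$ with $y=t(b+T(y))$, and uniqueness gives $T(y(b,t))=y(T(b),t)$. Let the linear map $T^\star$ be the derivative of $y(b,1)$ at $b=0$. Differentiating $y(b,1)=b+y(T(b),1)$ gives
\begin{equation}\label{star}
T^\star(b)=b+T^\star(T(b)).
\end{equation}

For (i), let $H(t)$ be an antiderivative of $[t]$ with $H(0)=0$. Taking derivatives at $0$ shows that $\hat H(\num{n+1})=\num{n}$ and $\hat H(\num{0})=0$. Use $\hat H$ in place of $\mathsf{dec}$ in the definition of $M$, so that now $M(\num{\alpha})=\num{\alpha'}$ exactly. Take a machine for $h$ which has one halting state and empties all counters except its outputs. By (\ref{star}), $M^\star$ sends an initial configuration to the sum of the configurations in its run. Apply $\varepsilon$ to the coordinate of the halting state, and $\iota$ to all remaining coordinates except the outputs. The result is $\num{h(\alpha)}$. Uniqueness holds because the numerals are jointly epic, by analyticity.

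For (ii), the objects $\top$, $K$ and $K\times K$ are retracts of $N$, using the numerals $\num{0},\num{1}$ and the maps $\iota,\varepsilon$. By (i), a recursive bijection $\NN^2\to\NN$ gives $N\otimes N\cong N$. Hence $N\times N\cong N\otimes(K\times K)$ is a retract of $N$. Since functors preserve retracts, it remains to treat $\oc N$.

Code lists of numbers by letting $0$ be the empty list and $a::b=2^a(2b+1)$. Define endomorphisms $T$ and $U$ of $N\otimes\oc N$ as follows. The map $T$ applies $\dc$ to $\oc N$ and then attaches the new factor $N$ to the old one using $::$. The map $U$ applies $\hat H$ to $N$, splits the result using the inverse of $(a,b)\mapsto(a::b)-1$, and then applies $\dd$ to $\oc N$ and the factor $a$. On a monomial $p=\eta(\num{a_1})*\dots*\eta(\num{a_k})$, with $p_j$ denoting $p$ without its $j$-th factor, they act by
\[ T(\num{b}\otimes p)=\sum_{j=1}^k\num{a_j::b}\otimes p_j,\qquad U(\num{a::b}\otimes p)=\num{b}\otimes(p*\eta(\num{a})),\qquad U(\num{0}\otimes p)=0. \]
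By (\ref{star}), the map $(\nu\otimes1)T^\star(1\otimes\iota):\oc N\to N$ sends $p$ to the sum of the codes of the $k!$ orderings of $a_1,\dots,a_k$. Likewise, $(1\otimes\nu)U^\star(\iota\otimes1):N\to\oc N$ sends each of these codes back to $p$.

We must remove the factor $k!$. Let $R(s,t)$ satisfy $\partial_tR=e(st)$ and $R(s,0)=0$, and define $N\xrightarrow{\rho}K$ by $\rho([s])=R(s,1)$. The term $(\partial_s^nR)(0,t)$ vanishes at $t=0$ and has derivative $t^n$. By the Taylor property, multiplying it by $n+1$ gives $t^{n+1}$. Hence $(n+1)\rho(\num{n})=1$. Now apply (i) to the function $n\mapsto(n,k!-1)$, where $k$ is the length of the list coded by $n$, and follow it with $1\otimes\rho$. This divides each code by $k!$. Inserting it between the two maps above gives a composite $\oc N\to N\to\oc N$ which fixes every monomial $p$. The monomials are jointly epic, since the maps $N^{\otimes k}\to\oc N$ are jointly epic and so are the numerals of each $N^{\otimes k}$. So the composite is the identity.
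\end{proof}

In $\REL$, each closed type is a decidable set of finite objects. It therefore makes sense to ask whether a relation between closed types is recursively enumerable.

\begin{theorem}\label{definability}
A relation between closed types is the interpretation of an expression in $\REL$ if and only if it is recursively enumerable.
\end{theorem}
\begin{proof}
Call such interpretations definable. The structural maps are recursively enumerable, and the operations that build expressions preserve this property. So definable relations are recursively enumerable.

For the converse, the definable relations form a monadic differential category. It is analytic because $\REL$ is, and it has the antiderivatives $tf(t)$. So Theorem~\ref{universal} and its proof apply to it. In $\REL$, the unique solution of $y=t(b+T(y))$ is $\bigcup_nt^{n+1}T^n(b)$, and so the definable relation $T^\star$ is $\bigcup_nT^n$.

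Let $R\subseteq\NN\times\NN$ be recursively enumerable, and take a machine with no outputs which halts exactly on the inputs in $R$. The construction in Theorem~\ref{universal}(i) then defines $R$ as a map $N\otimes N\to K$. By Example~\ref{relex}, the Gaussian $G_1\subseteq N\otimes N$ is the diagonal. Composing with it defines $R$ as a map $N\to N$.

Finally, let $A\xrightarrow{R}B$ be recursively enumerable. By Theorem~\ref{universal}(ii) there are definable maps $A\xrightarrow{i_A}N\xrightarrow{r_A}A$ with $i_Ar_A=1$, and similarly for $B$. The relation $r_AR\,i_B:N\to N$ is recursively enumerable, hence definable. Therefore $R=i_A(r_AR\,i_B)r_B$ is definable.
\end{proof}

Thus the smallest relational model with codigging is the category of recursively enumerable relations. It is countable, and its maps are not closed under countable unions.

\section{Conclusion and Future Work}\label{consec}

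Codigging was proposed to complete the symmetry of differential linear logic. We have shown that it also adds general recursion. This accounts for the infinite sums in the known examples, and it shows that a restriction such as the grading of \cite{KL23} is unavoidable in models from analysis.

Two questions remain. First, Theorems~\ref{nogo} and~\ref{nogo2} each have a hypothesis, and we do not know whether the bare axioms are consistent with negatives. Any model over a field of characteristic $0$ would be far from ordinary calculus. It would contain the function $(1-t)Z(t)$, which has derivative zero but takes both values $0$ and $1$. It would also contain a non-zero function that vanishes to infinite order at every point.

Second, the proof of Theorem~\ref{undecidable} integrates the exponential of a bilinear form against the Gaussian of a Gaussian. It would be useful to find a graded calculus which forbids this while keeping the Taylor formula \textbf{[M.3]}, and to prove that it normalizes.

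\end{document}
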